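\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GOE}{\mathsf{GOE}}
\newcommand{\Wig}{\mathsf{Wig}}
\newcommand{\PCA}{\mathsf{PCA}}
\newcommand{\SK}{\mathsf{SK}}
\newcommand{\MC}{\mathsf{MC}}
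\newcommand{\msc}{\mu_{\mathrm{sc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}

\title{Universality of the Hardness of Certifying Bounds\\ on Constrained PCA Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandeira, Kunisky, and Wein showed, conditional on a conjecture about the spiked Wishart model, that no polynomial-time algorithm improves on the spectral upper bound for $\max_{x\in\sS}x^\top Wx$. Here $W$ is drawn from the Gaussian orthogonal ensemble (GOE), and $\sS$ ranges over a class of sets that includes the hypercube. Their argument depends on rotational invariance. Under the same conjecture, we prove the same conclusion for Wigner matrices with any subgaussian entry law, even for algorithms that succeed with only inverse polynomial probability. For the hypercube, we prove unconditionally that improving on the value $2$ is \emph{polynomial-time equivalent} for all entry laws of mean zero and variance one. In particular, this task is equivalent for the Gaussian Sherrington--Kirkpatrick model, for its $\pm1$ version, and for the maximum cut of $G(n,1/2)$.

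The proof consists of two reductions whose outputs have exactly the required distribution. The first places a given random subspace of linear dimension near the top of the spectrum of a Wigner matrix. The second extracts a GOE matrix from the top eigenspace of a Wigner matrix.
\end{abstract}

\section{Introduction}

The limiting value of a random optimization problem is often \emph{universal}: it depends on the law of the coefficients only through their mean and variance. One expects computational thresholds to be universal too, but this is harder to establish. To show that a value is universal, it suffices to compare two expectations. To show that hardness is universal, one must efficiently turn an instance of one problem into an instance of another. The new instance must have the right distribution and, if the threshold is to stay sharp, no constant factor may be lost in the objective.

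In this paper we give such reductions for the problem of \emph{certifying} an upper bound on $\max_{x\in\sS}x^\top Mx$, where $M$ is a random symmetric matrix and $\sS$ consists of vectors of approximately unit norm. A certification algorithm must return a correct upper bound on every input, and is judged by the bound it returns on typical inputs. For a Wigner matrix, the largest eigenvalue gives the bound $2+o(1)$. Bandeira, Kunisky, and Wein \cite{BKW} gave conditional evidence that, for the GOE and many sets $\sS$, no efficient algorithm does better.

\paragraph{Certification beyond the Gaussian ensemble.}
The instances of combinatorial interest are usually not Gaussian.

\begin{example}
The ground state energy of the Sherrington--Kirkpatrick (SK) model with couplings $M$ is
\[ \SK(M)=\max_{x\in\{\pm1/\sqrt n\}^n}x^\top Mx. \]
It converges to the same constant, about $1.526$, for Gaussian couplings and for couplings $\pm1/\sqrt n$ \cite{CH}. Now let $G\sim G(n,p)$ have adjacency matrix $A$, and put $M_G=(p(\one\one^\top-I)-A)/\sqrt{np(1-p)}$. The normalized surplus of the maximum cut is
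\begin{equation}\label{eq:mc}
\MC(G):=\frac{4\,\mathrm{maxcut}(G)-2|E(G)|}{n\sqrt{np(1-p)}}
=\max_{x\in\{\pm1/\sqrt n\}^n}\Big[x^\top M_Gx-\sqrt{\tfrac{p}{n(1-p)}}\,\big(\la\one,x\ra^2-1\big)\Big].
\end{equation}
For fixed $p$, the largest eigenvalue of $M_G$ certifies $\MC(G)\le2+o(1)$.
\end{example}

The reduction of \cite{BKW} rotates the eigenvectors of a GOE matrix so as to hide a vector of $\sS$ near the top of its spectrum. A rotation does not preserve $\pm1$ entries, so that argument leaves open the possibility that discrete instances are easier.

\paragraph{Our contributions.}
We rule out this possibility. The formal versions of the next two statements are Corollary~\ref{cor:hard} and Theorem~\ref{thm:equiv}.

\begin{theorem}[Informal]
Under the conjecture of \cite{BKW}, and for the same constraint sets, no polynomial-time algorithm certifies the value $2-\eps$ for Wigner matrices with any subgaussian entry law, even with probability $1/\mathrm{poly}(n)$.
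\end{theorem}

\noindent The main theorem of \cite{BKW} is the case of the GOE and success probability $1-o(1)$. For the SK problem we also prove a converse, which gives an equivalence that requires neither a conjecture nor a moment assumption beyond the variance.

\begin{theorem}[Informal]
Consider the task of certifying, in polynomial time, some constant smaller than $2$. If it is possible for $\SK$ under one entry law of mean zero and variance one, or for $\MC$ at one fixed edge density, then it is possible for $\SK$ under every such law and for $\MC$ at every fixed edge density.
\end{theorem}

Our first reduction also applies to sparse matrices. It gives evidence of hardness for $G(n,p)$ down to average degree $n^{1/2+\alpha}$, for any $\alpha>0$, under a stronger hardness assumption (Corollary~\ref{cor:sparse}). We do not reach bounded degree, and Remark~\ref{rem:limit} shows that no reduction of this kind can. We also do not replace the Wishart conjecture by a worst-case assumption, which remains an open problem.

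\paragraph{Related work.}
For the Gaussian SK model, the prediction of \cite{BKW} is supported by sum-of-squares lower bounds \cite{KB,MRX,GJJPR}. For sparse regular graphs, \cite{BBKMW,KY} derive hardness of certification from separate conjectures about graphs. The authors of \cite{BBKMW} point out that it is unclear whether the relation between the optimal values of graph models and Gaussian models \cite{DMS} extends to certification thresholds. Our results give such a relation for dense graphs. Universality is known for particular algorithms, such as message passing \cite{BLM}. Universality of hardness has been proved for submatrix detection by entrywise reductions \cite{BBH}, which do not preserve constant factors in the signal. Bresler and Harbuzova \cite{BH} use Gram--Schmidt orthogonalization to reduce between two Gaussian spiked models.

We rely on three established ideas: Lindeberg's exchange method, adaptive Gaussian conditioning \cite{Bol,BM}, and martingale embedding. The coupling of a single row in Section~\ref{sec:back} is a discrete version of that of Eldan, Mikulincer, and Zhai \cite{EMZ}.

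\paragraph{Overview of techniques.}
Given a random subspace $\sU$ of dimension $\delta n$, we want a Wigner matrix whose quadratic form is nearly $2$ on $\sU$. We start with a GOE matrix having this property, for which $\sU$ lies in a block Krylov space of constant depth. We then approximate the entry law by a martingale $\sum_ta_t\sigma_tg_t$, where the $g_t$ are Gaussian and $\sigma_t$ depends on the earlier ones. Conditionally on the past, the $t$th term is a Gaussian matrix with a known variance profile. We introduce these profiles one at a time. At each step we read off the Gaussian variables that determine the Krylov space, and write them into a new basis adapted to the profile. This preserves Gaussian measure exactly. A restricted isometry estimate shows that it barely changes the action of the matrix on the Krylov space.

For the converse, we split off a small fraction of the coordinates. On those coordinates, any vector near the top of the spectrum of $M$ is close to the column span of $ZV$. Here $Z$ is the off-diagonal block of $M$, and $V$ holds the leading eigenvectors of the remaining minor. Since $Z$ is independent of $V$, the rows of $ZV$ can be corrected separately to become exactly Gaussian.

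\section{Background}

\subsection{Probability Theory}

Asymptotic notation refers to $n\to\infty$. An event holds \emph{with high probability} (w.h.p.) if its probability is $1-o(1)$, and \emph{with overwhelming probability} (w.o.p.) if its probability is $1-n^{-\omega(1)}$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\circ$ for the entrywise product.

An \emph{entry law} is a distribution $\nu$ on $\RR$ with mean $0$ and variance $1$, not depending on $n$. Let $Q_\nu$ be the nondecreasing map that sends $\sN(0,1)$ to $\nu$. The Wasserstein distance is $d_W(\nu,\nu')=\|Q_\nu(g)-Q_{\nu'}(g)\|_{L^2}$, where $g\sim\sN(0,1)$.

\begin{definition}
$\Wig(n,\nu,p)$ is the law of the symmetric matrix with zero diagonal and entries $M_{ij}=b_{ij}\zeta_{ij}/\sqrt{np}$ for $i<j$, where the $b_{ij}\sim\mathrm{Bernoulli}(p)$ and $\zeta_{ij}\sim\nu$ are independent. We put $\Wig(n,\nu)=\Wig(n,\nu,1)$. The ensemble $\GOE(n)$ is obtained from $\Wig(n,\sN(0,1))$ by adding independent $\sN(0,2/n)$ diagonal entries.
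\end{definition}

The GOE is orthogonally invariant. For the GOE, and for $\Wig(n,\nu)$ with $\nu$ subgaussian, w.h.p.\ the norm is $2+o(1)$ and the empirical spectral distribution approaches the semicircle law $\msc$ on $[-2,2]$. For the GOE these statements hold w.o.p.\ (see \cite{AGZ}). The orthonormal polynomials of $\msc$ are given by $P_{-1}=0$, $P_0=1$, and $P_{k+1}(z)=zP_k(z)-P_{k-1}(z)$. We use standard facts about nets, concentration, and Gaussian comparison from \cite{Ver}. The next five facts are proved in Appendix~\ref{app:facts}.

\begin{proposition}\label{prop:norm}
Let $n^\alpha\le d\le n$ with $\alpha>0$ fixed. Let $H$ be symmetric with zero diagonal and i.i.d.\ centered entries above it, satisfying $\EE|H_{12}|^k\le C_kn^{-1}d^{1-k/2}$ for all $k\ge2$.
\begin{enumerate}
\item If $\EE H_{12}^2\le\sigma^2/n$, then $\|H\|\le3\sigma+o(1)$ w.o.p.
\item If $\EE H_{12}^2=1/n$, then for each fixed polynomial $\psi$, $\max_j|\psi(H)_{jj}-\int\psi\,d\msc|=o(1)$ w.o.p.
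\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:sing}
Let $X$ have $m$ rows and i.i.d.\ entries distributed as $\zeta/\sqrt n$, where $\zeta$ is a fixed centered subgaussian variable of variance $\sigma^2$. Let $Y$ be deterministic with $\|Y\|=O(1)$, and let all dimensions be at most $n$. Then w.h.p., for all unit $y\in\RR^m$,
\[ \big|\,\|(XY)^\top y\|-\sigma\|Y\|_F/\sqrt n\,\big|\le\sigma\|Y\|\sqrt{m/n}+o(1). \]
\end{proposition}

Call a sequence \emph{predictable} with respect to $\xi\in\RR^N$ if its $j$th term is a measurable function of $\xi_1,\dots,\xi_{j-1}$.

\begin{proposition}\label{prop:pred}
Let $F(\xi)$ be an $N\times N$ orthogonal matrix with predictable columns. Then $\xi\mapsto F(\xi)\xi$ is a bijection of $\RR^N$, and both it and its inverse preserve standard Gaussian measure. Also, if $\xi$ is standard Gaussian and $c\in\RR^N$ is predictable, then $\Pr\{|\la c,\xi\ra|\ge t,\ \|c\|\le s\}\le2e^{-t^2/2s^2}$.
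\end{proposition}

\begin{proposition}\label{prop:mart}
For every entry law $\nu$ and $\eta>0$, there are an integer $T$, numbers $a_t\ge0$ with $\sum_{t=1}^Ta_t^2=1$, and step functions $\sigma_t=\sigma_t(g_1,\dots,g_{t-1})$ with finitely many steps, such that for independent standard Gaussians $g_t$ we have $\EE\sigma_t^2=1$ and
\begin{equation}\label{eq:mart}
\Big\|Q_\nu\Big(\frac{g_1+\dots+g_T}{\sqrt T}\Big)-\sum_{t=1}^Ta_t\sigma_tg_t\Big\|_{L^2}\le\eta.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:loewner}
Fix $\theta,\lambda\in(0,1)$. Let $A,N$ be symmetric with $A\succeq-o(1)I$ and $\|N\|\le6$. Suppose $x^\top Nx\le\theta\|x\|^2$ on the span of the eigenvectors of $A$ with eigenvalue less than $\lambda$. Then $N\preceq3\theta I+KA$ for large $n$, where $K=(6+36/\theta)/\lambda$.
\end{proposition}

\subsection{Constrained PCA}

A \emph{constraint set} is a sequence $\sS$ of sets $\sS_n\subseteq\RR^n$ with $\sup_{x\in\sS_n}\|x\|\le1+o(1)$. The problem $\PCA(\sS)$ is to maximize $x^\top Mx$ over $\sS_n$. The norm condition costs nothing in our hardness results, since a certificate for a set is also a certificate for its subsets.

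\begin{definition}
A randomized algorithm $f$ \emph{certifies the value $B$ with probability $q$} for an ensemble if the following hold for large $n$.
\begin{enumerate}
\item For every $M$ in the support of the ensemble, $f(M)\ge\sup_{x\in\sS_n}x^\top Mx$ almost surely.
\item For $M$ drawn from the ensemble, $\Pr\{f(M)\le B\}\ge q$.
\end{enumerate}
If $q$ is not specified, it is $1-o(1)$. Certification for $\MC$ is defined in the same way.
\end{definition}

As in \cite{BKW}, we use exact real arithmetic, including eigendecompositions and Gaussian sampling. We also allow evaluation of the distribution and quantile functions of the standard Gaussian and of the fixed entry laws.

\subsection{Spiked Wishart Models}

Let $\pi$ be a subgaussian entry law, and let $x\in\RR^n$ have i.i.d.\ entries distributed as $\pi/\sqrt n$. We say that $\sS$ \emph{supports} $\pi$ if $x\in\sS_n$ w.h.p. For example, the hypercube supports the uniform law on $\{\pm1\}$.

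\begin{conjecture}\label{conj}
For all such $\pi$, all $\gamma>1$, and all $\beta\in(-1,0)$, no polynomial-time algorithm distinguishes, with error probability $o(1)$, between $\lceil n/\gamma\rceil$ samples of $\sN(0,I)$ and the same number of samples of $\sN(0,I+\beta xx^\top)$. (In the rare case $\beta\|x\|^2<-1$, the spike is omitted.)
\end{conjecture}

\noindent This statement follows from the low-degree conjecture assumed in \cite{BKW}, by their Corollary~3.3. It is the only consequence of that conjecture that we use.

\begin{theorem}[{\cite[Theorem~3.8]{BKW}}]\label{thm:bkw}
If Conjecture~\ref{conj} holds and $\sS$ supports $\pi$, then for every $\eps>0$, no polynomial-time algorithm certifies $2-\eps$ on $\PCA(\sS)$ for the GOE.
\end{theorem}

\section{Main Results}

\subsection{Reductions Between Ensembles}

\begin{theorem}\label{thm:embed}
For every subgaussian entry law $\nu$ and $\eps>0$, there is $\delta>0$ with the following property. Let $n^{\alpha-1}\le p\le1$ with $\alpha>0$ fixed, and let $1\le r\le\delta np$. There is a randomized polynomial-time algorithm that maps an $r$-dimensional subspace $\sU\subseteq\RR^n$ to a matrix $M$ in the support of $\Wig(n,\nu,p)$. If $\sU$ is uniformly random, then $M\sim\Wig(n,\nu,p)$ and w.o.p.
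\[ x^\top Mx\ge(2-\eps)\|x\|^2\quad\text{for all }x\in\sU. \]
\end{theorem}

\noindent The proof is in Section~\ref{sec:forward}.

\begin{corollary}\label{cor:forward}
For every subgaussian entry law $\nu$ and $\eps\in(0,1)$, there are $K\ge1$ and a randomized polynomial-time map $W\mapsto M$ sending $\GOE(n)$ to $\Wig(n,\nu)$ such that w.o.p.
\begin{equation}\label{eq:forward}
2I-M\preceq\eps I+K(2I-W).
\end{equation}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:embed}, with accuracy $\eps/3$, to the span of the top $\lfloor\delta n\rfloor$ eigenvectors of $W$. By the semicircle law, w.o.p.\ the other eigenvalues are at most $2-\lambda$ for a constant $\lambda>0$. Now use Proposition~\ref{prop:loewner} with $A=2I-W$ and $N=2I-M$.
\end{proof}

The reduction in the other direction keeps only a constant fraction of the coordinates.

\begin{theorem}\label{thm:back}
For every entry law $\nu_0$ and $\eps\in(0,1)$, there are $\eta,\tau\in(0,1)$ and $K\ge1$ with the following property. Let $m=\lfloor\tau n\rfloor$. For every subgaussian entry law $\nu$ with $d_W(\nu,\nu_0)\le\eta$, there is a randomized polynomial-time map $M\mapsto W$ sending $\Wig(n,\nu)$ to $\GOE(m)$ such that w.h.p.
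\begin{equation}\label{eq:back}
(2I_m-W)\oplus0_{n-m}\preceq\eps\tau I+K(2I-M).
\end{equation}
\end{theorem}

\noindent The proof is in Section~\ref{sec:back}. The uniformity in $\nu$ will let us remove all moment assumptions for the SK problem.

\begin{remark}\label{rem:limit}
For finitely supported $\nu$, the range of $r$ in Theorem~\ref{thm:embed} is optimal up to a factor $O(\log(e/p))$, even among inefficient couplings. Fix $M$ with $\Tr M=0$ and $\|M\|\le4$, and let $O$ be a uniformly random orthonormal $r$-frame. The function $\Tr(O^\top MO)$ has mean zero and is $8\sqrt r$-Lipschitz, so it is at least $r$ with probability at most $2e^{-crn}$. A sample of $\Wig(n,\nu,p)$ lies w.h.p.\ in a set of $\exp(O(n^2p\log(e/p)))$ such matrices. For $\eps\le1$, a union bound therefore forces $r=O(np\log(e/p))$.
\end{remark}

\subsection{Constrained PCA}

The remaining proofs for this subsection are in Section~\ref{sec:cert}.

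\begin{theorem}\label{thm:transfer}
Let $\sS$ be any constraint set, and let $\eps,C>0$. Suppose a polynomial-time algorithm certifies $2-\eps$ on $\PCA(\sS)$ with probability $n^{-C}$, either for the GOE or for $\Wig(n,\nu)$ with $\nu$ subgaussian. Then, for some $\eps'>0$, a polynomial-time algorithm certifies $2-\eps'$ on $\PCA(\sS)$ for the GOE with probability $1-O(n^{-2})$.
\end{theorem}

\begin{corollary}\label{cor:hard}
Suppose Conjecture~\ref{conj} holds and $\sS$ supports $\pi$. Let the ensemble be the GOE, or $\Wig(n,\nu)$ with $\nu$ subgaussian. Then for all $\eps,C>0$, no polynomial-time algorithm certifies $2-\eps$ on $\PCA(\sS)$ with probability $n^{-C}$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:transfer} and~\ref{thm:bkw}.
\end{proof}

Say that a problem is \emph{improvable} if a polynomial-time algorithm certifies $2-\eps$ on it for some constant $\eps>0$.

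\begin{theorem}\label{thm:equiv}
For every entry law $\nu$ and every fixed $p\in(0,1)$, the following are equivalent.
\begin{enumerate}
\item $\SK$ is improvable for $\GOE(n)$.
\item $\SK$ is improvable for $\Wig(n,\nu)$.
\item $\MC$ is improvable for $G(n,p)$.
\end{enumerate}
If Conjecture~\ref{conj} holds, then all three are false.
\end{theorem}

\begin{corollary}\label{cor:sparse}
Let $n^{\alpha-1}\le p=o(1)$ with $\alpha>0$ fixed, and suppose $\MC$ is improvable for $G(n,p)$. Then there are $\delta,\theta>0$ and a polynomial-time test that distinguishes, with error probability $o(1)$, a uniformly random subspace of dimension $\lfloor\delta np\rfloor$ from any random subspace of that dimension lying within distance $\theta$ of a uniformly random point of $\{\pm1/\sqrt n\}^n$.
\end{corollary}

\noindent Low-degree lower bounds indicate that the latter task is hard once the dimension exceeds $\sqrt n$ by a polynomial factor \cite{MW}.

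\section{Proof of Reduction from the GOE to Wigner Matrices}\label{sec:forward}

\subsection{Preliminaries}

Fix an integer $L\ge6/\eps$, put $\eta=\eps/12$, and take $T,a_t,\sigma_t$ from Proposition~\ref{prop:mart}. Constants in this section may depend on these choices. We write $o_\delta(1)$ for a quantity with the following property: for each $\theta>0$, once the constant $\delta$ is small enough, its absolute value is at most $\theta$ w.o.p.

Let $\sE$ be the set of pairs $i<j$ in $[n]$. For $h\in\RR^\sE$, let $\mat(h)$ be the symmetric matrix with zero diagonal and entries $h_{ij}$. For an $n\times n$ matrix $A$, let $\sym(A)=(A_{ij}+A_{ji})_{i<j}$. Then
\begin{equation}\label{eq:adjoint}
\la h,\sym(uv^\top)\ra=u^\top\mat(h)v.
\end{equation}

A \emph{state} is a tuple $(b,g_1,\dots,g_T,B)$. It is \emph{standard} if its components are independent, $b\in\{0,1\}^\sE$ has i.i.d.\ $\mathrm{Bernoulli}(p)$ entries, each $g_t\in\RR^\sE$ is standard Gaussian, and $B\in\RR^{n\times r}$ has i.i.d.\ $\sN(0,1/n)$ entries. Applying $\sigma_t$ entrywise, define
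\[ s_t=p^{-1/2}\,b\circ\sigma_t(g_1,\dots,g_{t-1}),\qquad
H_t=\frac1{\sqrt n}\mat\Big(\sum_{k\le t}a_k\,s_k\circ g_k+\sum_{k>t}a_kg_k\Big). \]
In a standard state, the summands of each entry are orthogonal in $L^2$. Thus every $H_t$ satisfies the hypotheses of Proposition~\ref{prop:norm} with $d=np$ and variance $1/n$. In particular, $\|H_t\|\le4$ and $\|B\|\le3$ w.o.p.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $1\le t\le T$. There is a polynomial-time procedure that changes only $g_t$ and maps a standard state to a standard state, with the following property. Let $H$ be the matrix $H_{t-1}$ of the old state, and $H'$ the matrix $H_t$ of the new state. Then $\|\psi(H')B-\psi(H)B\|=o_\delta(1)$ for every fixed polynomial $\psi$ of degree at most $L$.
\end{lemma}

We prove this lemma in the next two subsections, and then deduce the theorem.

\subsection{Geometry of the Krylov Space}

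Fix $t$ and a standard state. Write $H=H_{t-1}$ and $s=s_t$, with $s_{ji}=s_{ij}$ and $s_{ii}=0$. Put $q=(L+1)r$ and
\[ V_k=P_k(H)B,\qquad V=[V_0\ \cdots\ V_L]\in\RR^{n\times q}. \]
Let $v_j\in\RR^q$ be $\sqrt n$ times the $j$th row of $V$. For $\Lambda\ge0$, let $\chi_\Lambda(z)=(|z|-\Lambda)_+$, and let $\rho_\Lambda$ be its $L^2$ norm under $\sN(0,1)$. Note that $\rho_0=1$.

\begin{lemma}\label{lem:krylov}
Fix $\Lambda\ge0$. Uniformly over unit $y\in\RR^q$ and over the weight vectors $\omega=\one$, $\omega=\one-e_i$, and $\omega=(s_{ij})_j$ for $i\in[n]$,
\[ N_\Lambda(y):=\Big(\frac1n\sum_j\omega_j^2\,\chi_\Lambda(\la y,v_j\ra)^2\Big)^{1/2}=\rho_\Lambda+o_\delta(1). \]
In particular, $\|V^\top V-I\|=o_\delta(1)$ and $\max_j\|v_j\|^2/n=o_\delta(1)$.
\end{lemma}
\begin{proof}
Condition on everything except $B$. We have $\|\omega\|_\infty\le C/\sqrt p$, and by Bernstein's inequality $\|\omega\|^2=(1+o(1))n$ for all the weight vectors w.o.p. Write $y=(y_0,\dots,y_L)$. The vector $(\la y,v_j\ra)_j=\sum_kP_k(H)\sqrt nBy_k$ is the image of the standard Gaussian $\sqrt nB$ under a linear map of bounded norm. By Proposition~\ref{prop:norm}, its $j$th coordinate has variance
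\[ \sum_{k,l}\la y_k,y_l\ra\,(P_kP_l)(H)_{jj}=1+o(1), \]
uniformly in $j$ and $y$. So $\EE N_\Lambda(y)^2=\rho_\Lambda^2+o(1)$, and $N_\Lambda(y)$ is a $C/\sqrt{np}$-Lipschitz function of $\sqrt nB$. It therefore differs from $\rho_\Lambda$ by more than $\theta$ with probability at most $2e^{-c\theta^2np}$.

For small $\delta$, this permits a union bound over the weights and over a $\theta$-net of size $(3/\theta)^q$. Since $N_0$ is a seminorm, the bound on the net gives $N_0(y)\le2\|y\|$ everywhere. Then $|N_\Lambda(y)-N_\Lambda(y')|\le N_0(y-y')$ extends the estimate to the sphere. The last two claims follow by taking $\Lambda=0$ with the weights $\one$ and $\one-e_i$.
\end{proof}

Let $D=\diag(s)$, acting on $\RR^\sE$. For $0\le k\le L$, let $\sF_k\subseteq\RR^\sE$ be spanned by the vectors $\sym(uv^\top)$ with $u\in\RR^n$ and $v$ a column of $[V_0\ \cdots\ V_k]$.

\begin{lemma}[Restricted Isometry]\label{lem:rip}
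Uniformly over $h\in\sF_L$, we have $\|Dh\|^2=(1+o_\delta(1))\|h\|^2$.
\end{lemma}

\noindent The full proof is in Appendix~\ref{app:rip}. Writing $h_{ij}$ as a multiple of $\la u_i,v_j\ra+\la u_j,v_i\ra$, we control the two squares by Lemma~\ref{lem:krylov}. The cross term needs more care because $V$ and $s$ are dependent. We truncate it and then bound it uniformly over all possible $V$.

\subsection{Exchanging One Gaussian Component}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
\emph{Construction.} Condition on all components of the state except $g:=g_t$. This fixes $D$. Put $\sF_{-1}=\{0\}$ and $\sF_{L+1}=\RR^\sE$. For $0\le k\le L+1$, let the columns of $F_k$ be an orthonormal basis of $\sF_k\cap\sF_{k-1}^\perp$, chosen by a fixed rule, and let $\xi_k=F_k^\top g$.

The vectors $\xi_0,\dots,\xi_{k-1}$ determine, inductively, the projection of $g$ onto $\sF_{k-1}$. By \eqref{eq:adjoint}, they determine $HV_0,\dots,HV_{k-1}$, and hence $F_k$. Thus the orthogonal matrix $F=[F_0\ \cdots\ F_{L+1}]$ has columns that are predictable with respect to $\xi=(\xi_0,\dots,\xi_{L+1})$, and $g=F\xi$. By Proposition~\ref{prop:pred}, $\xi$ is standard Gaussian.

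Now orthogonalize the blocks $DF_k$ in order. That is, set
\[ Y_k=\Big(I-\sum_{l<k}F_l'F_l'^\top\Big)DF_k, \]
and take a polar decomposition $Y_k=F_k'(Y_k^\top Y_k)^{1/2}$ in which $F_k'$ has orthonormal columns orthogonal to those of the earlier $F'_l$. If $Y_k$ has a kernel, we complete $F_k'$ by a fixed rule. There is room to do so because the block widths sum to $|\sE|$. Then $F'=[F_0'\ \cdots\ F_{L+1}']$ is orthogonal with predictable columns. We replace $g$ by
\[ g'=F'\xi. \]
By Proposition~\ref{prop:pred}, $g'$ is standard Gaussian given the other components. So the new state is standard.

\emph{Error.} We have $H'-H=a_t\mat(Dg'-g)/\sqrt n$. For $h\in\RR^\sE$,
\[ \la h,Dg'-g\ra=\la c(h),\xi\ra,\qquad c(h):=F'^\top Dh-F^\top h, \]
and $c(h)$ is predictable when $h$ is deterministic.

Fix a small $\theta>0$. For small $\delta$, Lemma~\ref{lem:rip} shows that w.o.p.\ the Gram matrix of $[DF_0\ \cdots\ DF_L]$ is within $\theta$ of the identity. On this event, $\|F_k'-DF_k\|\le C\theta$ for $k\le L$, by induction on $k$. Indeed, the earlier cases give $\|F_l'^\top DF_k\|\le C\theta$ for $l<k$. So $Y_k$ is within $C\theta$ of $DF_k$, and $Y_k^\top Y_k$ is within $C\theta$ of $I$. It follows that
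\begin{equation}\label{eq:coef}
\|c(h)\|=\|Dh-F'F^\top h\|\le C\theta\|h\|\quad\text{for all }h\in\sF_L.
\end{equation}

The space $\sF_L$ depends on $\xi$, so we pass to deterministic test vectors. Let $u$ range over a $1/2$-net of the unit sphere of size at most $5^n$. Let $v'$ range over the points of $(\theta/\sqrt n)\mathbb Z^n$ of norm at most $2$. There are at most $(C/\theta)^n$ pairs. By Proposition~\ref{prop:pred} and a union bound, for any constant $C_1$ there is $C_2$ such that w.o.p.\ every pair satisfies
\begin{equation}\label{eq:net}
\|c(\sym(uv'^\top))\|\le C_1\theta\quad\Longrightarrow\quad|u^\top(H'-H)v'|\le C_2\theta\sqrt{\log(1/\theta)}.
\end{equation}

Let $v$ be any unit vector in the column span of $V$. Round it to a grid point $v'$, so that $w=v-v'$ has $\|w\|_\infty\le\theta/\sqrt n$. W.o.p.\ $\sum_js_{ij}^2\le2n$ for every $i$, and then
\[ \|c(\sym(uw^\top))\|\le\Big(2\sum_{i,j}s_{ij}^2u_i^2w_j^2\Big)^{1/2}+\sqrt2\,\theta\le4\theta. \]
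Together with \eqref{eq:coef}, this verifies the hypothesis of \eqref{eq:net} for all $u$ in the net. Since $\|(H'-H)w\|\le8\theta$, we obtain $\|(H'-H)v\|\le C\theta\sqrt{\log(1/\theta)}$. The columns of $H^jB$ lie in the column span of $V$ for $j\le L$. The lemma now follows from the identity
\[ H'^kB-H^kB=\sum_{j<k}H'^{\,k-1-j}(H'-H)H^jB. \qedhere \]
\end{proof}

\subsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $\psi=L^{-1/2}\sum_{k<L}P_k$. By the recursion for $P_k$,
\begin{equation}\label{eq:psi}
\int\psi^2\,d\msc=1,\qquad\int z\,\psi(z)^2\,d\msc(z)=2-\frac2L.
\end{equation}
Draw $W_0\sim\GOE(n)$ and an independent $B_0\in\RR^{n\times r}$ with i.i.d.\ $\sN(0,1/n)$ entries. Almost surely $\psi(W_0)B_0$ has rank $r$. Choose $O$ uniformly among the orthogonal matrices that map its column span to $\sU$, and put $W=OW_0O^\top$ and $B=OB_0$. Then $\sU$ is the column span of $\psi(W)B$. If $\sU$ is uniform, then $O$ is Haar distributed and independent of $(W_0,B_0)$. So $(W,B)$ has the same law as $(W_0,B_0)$.

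Draw $b$ independently. Draw $g_1,\dots,g_T$ from their Gaussian law conditioned on $\sum_ta_tg_t=(\sqrt nW_{ij})_{i<j}$. This gives a standard state, whose matrix $H_0$ is $W$ with its diagonal removed. Apply Lemma~\ref{lem:exchange} for $t=1,\dots,T$ in turn. From the final state, output
\[ M=\frac1{\sqrt{np}}\mat\Big(b\circ Q_\nu\Big(\frac{g_1+\dots+g_T}{\sqrt T}\Big)\Big). \]
The final state is standard, so $M\sim\Wig(n,\nu,p)$.

Let $H_0$ refer to the initial state and $H_T$ to the final one. By \eqref{eq:mart} and Proposition~\ref{prop:norm}, $\|M-H_T\|\le3\eta+o(1)$ w.o.p. Summing the $T$ errors of Lemma~\ref{lem:exchange} for the polynomials $\psi(z)$ and $z\psi(z)$ gives
\[ \|(H_T-H_0)\psi(H_0)B\|=o_\delta(1). \]
Let $x=\psi(H_0)By$ with $\|y\|=1$. Expand $\psi(z)$ and $z\psi(z)$ in the basis $P_0,\dots,P_L$. Then Lemma~\ref{lem:krylov} and \eqref{eq:psi} give $\|x\|^2=1+o_\delta(1)$ and $x^\top H_0x=2-2/L+o_\delta(1)$, uniformly in $y$. Hence
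\[ x^\top Mx\ge\big(2-2/L-3\eta-o_\delta(1)\big)\|x\|^2. \]
Since $\|W-H_0\|=o(1)$ w.o.p., the same holds for $x=\psi(W)By$. As $2/L+3\eta<\eps$, a small enough $\delta$ completes the proof.
\end{proof}

\section{Proof of Reduction from Wigner Matrices to the GOE}\label{sec:back}

\begin{proof}[Proof of Theorem~\ref{thm:back}]
Choose $\eta$ with $500\eta^2\le\eps/6$, and take $T,a_t,\sigma_t$ from Proposition~\ref{prop:mart} for $\nu_0$. Then \eqref{eq:mart} holds for $\nu$ with $2\eta$ in place of $\eta$. Let $\bar\sigma=\max_t\sup|\sigma_t|$. We will choose small constants $\kappa$, $\tau$, and $\lambda$, in that order, none of which depends on $\nu$. Put $r=\lfloor\kappa m\rfloor$. The notation $o_\tau(1)$ is analogous to $o_\delta(1)$, but with high probability.

Write
\[ M=\begin{pmatrix}M_0&Z\\Z^\top&R\end{pmatrix},\qquad M_0\in\RR^{m\times m}. \]
In this section, let the columns of $V$ be orthonormal eigenvectors for the top $r$ eigenvalues of $R$, and let $v_j$ be the rows of $V$. These eigenvalues are $2-o_\tau(1)$, so for any fixed $k$ and small $\tau$ we have $VV^\top\preceq2(R/2)^{2k}$. Since $\int(z/2)^{2k}d\msc\to0$ as $k\to\infty$, Proposition~\ref{prop:norm} gives
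\begin{equation}\label{eq:deloc}
\max_j\|v_j\|^2=o_\tau(1).
\end{equation}
From now on we condition on $R$, which is independent of $Z$.

\emph{Step 1: making $ZV$ Gaussian.} For each entry of $Z$, sample standard Gaussians $g_{1,ij},\dots,g_{T,ij}$ conditioned on $Q_\nu(T^{-1/2}\sum_tg_{t,ij})=\sqrt nZ_{ij}$. Unconditionally, all these variables are independent standard Gaussians. Write
\[ Z_{ij}=n^{-1/2}\sum_ta_t\sigma_{t,ij}\,g_{t,ij}+\Delta_{ij}. \]
Proposition~\ref{prop:sing} gives $\|ZV\|\le3\sqrt\tau$ and $\|\Delta V\|\le6\eta\sqrt\tau$ w.h.p.

For each row $i$ and time $t$, take a polar decomposition
\[ \diag\big((\sigma_{t,ij})_j\big)V=O_{t,i}\Gamma_{t,i}^{1/2},\qquad\Gamma_{t,i}=\sum_j\sigma_{t,ij}^2v_jv_j^\top, \]
where $O_{t,i}$ has orthonormal columns. Put $\xi_{t,i}=O_{t,i}^\top(g_{t,ij})_j$. The matrix $O_{t,i}$ depends only on earlier times, so the $\xi_{t,i}$ are independent standard Gaussians in $\RR^r$. Let $A\in\RR^{m\times r}$ have rows $n^{-1/2}\sum_ta_t\xi_{t,i}$. Its entries are exactly i.i.d.\ $\sN(0,1/n)$.

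The rows of $\sqrt n\,((Z-\Delta)V-A)$ are the i.i.d.\ vectors
\[ d_i=\sum_ta_t(\Gamma_{t,i}^{1/2}-I)\xi_{t,i}. \]
For a unit vector $z$, successive conditioning shows that $\la d_i,z\ra$ is subgaussian with variance proxy $(\bar\sigma+1)^2$. Since $(\Gamma^{1/2}-I)^2\preceq(\Gamma-I)^2$, its variance is at most
\[ \max_t\EE\|(\Gamma_{t,i}-I)z\|^2\le\bar\sigma^4\sum_j\|v_j\|^2\la v_j,z\ra^2\le\bar\sigma^4\max_j\|v_j\|^2. \]
By \eqref{eq:deloc}, this is at most $\eta^2$ for small $\tau$. Bernstein's inequality then gives $\sum_i\la d_i,z\ra^2\le2\eta^2m$, except with probability $e^{-cm}$, where $c=c(\eta,\bar\sigma)>0$. Take $\kappa<c/\log5$. A union bound over a $1/2$-net of size $5^r$ yields
\begin{equation}\label{eq:gauss}
\|ZV-A\|\le9\eta\sqrt\tau\quad\text{w.h.p.}
\end{equation}

The column span $\sU$ of $A$ is a uniformly random subspace of $\RR^m$. As in \cite{BKW}, we output a matrix $W$ with independently drawn $\GOE(m)$ eigenvalues, whose top $r$ eigenvectors form a random orthonormal basis of $\sU$ and whose other eigenvectors form a random orthonormal basis of $\sU^\perp$. Then $W\sim\GOE(m)$. We take $\kappa$ small enough that its $r$th largest eigenvalue is at least $2-\eps/96$ w.h.p.

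\emph{Step 2: locating the top eigenspace of $M$.} Let $G$ be the inverse of $2I-R$ on the orthogonal complement of the columns of $V$, extended by zero. We use the semicircle law, its square-root decay at the edge, and the identity $\int(2-z)^{-1}d\msc(z)=1$. They show that w.h.p.
\[ 0\preceq G\preceq C(\kappa\tau)^{-2/3}I,\qquad\frac1n\Tr G=1+o_\tau(1), \]
with $C$ absolute. Thus $\tau\|G\|=o_\tau(1)$. Proposition~\ref{prop:sing} with $Y=G^{1/2}$ now gives $\|ZGZ^\top-I\|=o_\tau(1)$. We also have $\|M_0\|=o_\tau(1)$.

Let $x=(y,u)$, with $y\in\RR^m$, be a unit vector in the span of the eigenvectors of $2I-M$ with eigenvalue less than $\lambda$. Since $2I-M\succeq-o(1)I$, we have
\[ (2I-M_0)y=Zu+e,\qquad(2I-R)u=Z^\top y+e',\qquad\|e\|,\|e'\|\le\lambda. \]
The second equation gives $u=VV^\top u+GZ^\top y+Ge'$. Substituting this into the first,
\[ (2I-M_0-ZGZ^\top)\,y=ZV(V^\top u)+ZGe'+e. \]
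The matrix on the left is within $o_\tau(1)$ of $I$, and $\|ZV\|\le3\sqrt\tau$. Taking $\tau$ small, and then $\lambda$ small, we obtain $\|y-ZV(V^\top u)\|\le\eta\sqrt\tau$. Hence $\|y\|\le4\sqrt\tau$, and by \eqref{eq:gauss} the distance from $y$ to $\sU$ is at most $10\eta\sqrt\tau$. Therefore
\[ y^\top(2I-W)y\le\frac\eps{96}\cdot16\tau+5\cdot100\eta^2\tau\le\frac{\eps\tau}3. \]
Proposition~\ref{prop:loewner}, with $\theta=\eps\tau/3$, gives \eqref{eq:back}.
\end{proof}

\section{Proofs for Certification Problems}\label{sec:cert}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We may assume $\eps<1$. Let $f$ be the given algorithm, and first suppose it is for $\Wig(n,\nu)$. Apply Corollary~\ref{cor:forward} with accuracy $\eps/2$, and output
\[ \frac{f(M)}K+\Big(1+\frac\eps{8K}\Big)\max\Big\{0,\ \lambda_{\max}\Big(W-\frac MK\Big)\Big\}. \]
For large $n$, this bounds $x^\top Wx$ on $\sS_n$ for every $W$. If \eqref{eq:forward} holds and $f(M)\le2-\eps$, it is at most $2-\eps/4K$. This happens with probability at least $n^{-C}/2$. After adjusting $\eps$ and $C$, we may therefore assume that $f$ is an algorithm for the GOE.

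It remains to amplify the success probability. Let $\phi(W)=\Pr\{f(W)\le2-\eps\mid W\}$. For small $a>0$, put $\rho=\sqrt{(1-a)/(1+a)}$ and $W'=\rho W+\sqrt{1-\rho^2}\,W''$, where $W''$ is an independent GOE matrix. Let $\bar\phi(W)=\EE[\phi(W')\mid W]$. Borell's reverse hypercontractive inequality \cite{Bor} states that $\|\bar\phi\|_{-a}\ge\|\phi\|_a$. Thus
\[ \EE\,\bar\phi^{-a}\le(\EE\,\phi^a)^{-1}\le n^C, \]
and so $\bar\phi(W)\ge n^{-(C+2)/a}$ with probability at least $1-n^{-2}$.

Draw $\lceil n^{1+(C+2)/a}\rceil$ conditionally independent copies of $W'$, and output the least value of $f(W')+2\|W-W'\|$. This is always a valid bound. Each $W-W'$ is a GOE matrix multiplied by $\sqrt{2-2\rho}$. For small $a$, the output is thus at most $2-\eps/2$ with probability $1-O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
We first observe that a small change of entry law has a small certifiable effect. Let $d_W(\nu,\nu')\le\theta$, and couple $M\sim\Wig(n,\nu)$ with $M'\sim\Wig(n,\nu')$ entrywise through $Q_\nu$ and $Q_{\nu'}$. Either matrix can be sampled given the other. Let $\Delta$ be the upper triangular part of $M-M'$, and let
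\[ X=\frac1n\max_{z\in\{\pm1\}^n}\sum_i\Big|\sum_j\Delta_{ij}z_j\Big|. \]
Then $|\SK(M)-\SK(M')|\le2X$. Apply symmetrization and contraction over the rows, with independent signs $\epsilon_i$. This gives
\[ \EE X\le\theta+\frac Cn\sum_j\EE\Big|\sum_i\epsilon_i\Delta_{ij}\Big|\le(C+1)\theta, \]
with $C$ absolute. By the Efron--Stein inequality, $X$ has variance $O(1/n)$. By Grothendieck's inequality, a semidefinite program computes a number between $X$ and $2X$ \cite{AN}. So a certified value for one law gives a certified value for the other that is larger by only $O(\theta)$. Note that bounded entry laws are dense in the metric $d_W$.

$(2)\Rightarrow(1)$. By the observation we may assume that $\nu$ is bounded. Now apply Theorem~\ref{thm:transfer}.

$(1)\Rightarrow(2)$. Let $f$ certify $2-3\eps$ for the GOE. Take $\eta,\tau,K$ from Theorem~\ref{thm:back} with $\nu_0=\nu$, and let $\nu'$ be a bounded entry law with $d_W(\nu,\nu')\le\eta$. For $M\sim\Wig(n,\nu')$, form $W$ and $N=(2I_m-W)\oplus0$. The first $m$ coordinates of a hypercube vector form a rescaled hypercube vector. So for every input,
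\[ \SK(M)\le\lambda_{\max}\Big(M+\frac NK\Big)-\frac m{nK}\big(2-f(W)\big). \]
By \eqref{eq:back}, the right side is at most $2-\eps\tau/K$ w.h.p. This gain does not depend on $\nu'$. Taking $\nu'$ close enough to $\nu$ and using the observation proves (2).

$(1)\Rightarrow(3)$. By \eqref{eq:mc}, $\MC(G)\le\SK(M_G)+O(n^{-1/2})$. Apply the previous implication to the entry law of $M_G$.

$(3)\Rightarrow(1)$. Let $\sS_n$ consist of the hypercube vectors with $|\la\one,x\ra|\le1/\sqrt n$. By \eqref{eq:mc}, a bound on $\MC(G)$ is a bound on $\PCA(\sS)$ for $M_G$. Theorem~\ref{thm:transfer} gives an algorithm $f$ that certifies $2-\eps'$ on $\PCA(\sS)$ for the GOE, with probability $1-O(n^{-2})$. Let $J_k$ be the diagonal matrix that negates the first $k$ coordinates. For a hypercube vector $x$, the quantity $\la\one,J_kx\ra$ moves from $\la\one,x\ra$ to its negative in steps of size $2/\sqrt n$. Hence $J_kx\in\sS_n$ for some $k$, and $\SK(W)\le\max_{0\le k\le n}f(J_kWJ_k)$. Each $J_kWJ_k$ is a GOE matrix, so a union bound proves (1).

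The last assertion follows from Theorem~\ref{thm:bkw}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Let $f$ certify $2-\eps$. Fix a large $k$, and let $\nu$ be the law of $(1-k\beta)/\sqrt{k-1}$ with $\beta\sim\mathrm{Bernoulli}(1/k)$. Apply Theorem~\ref{thm:embed} to the input $\sU$, with density $kp$ and accuracy $\eps/4$. Let $G$ be the graph of the negative entries of $M$. Let $\mu$ be the minimum of $x^\top M_Gx$ over unit $x\in\sU$. Report that $\sU$ is uniform if $\|M_G\|\le4$ and $f(G)\le\mu-\eps/2$.

If $\sU$ is uniform, then $G\sim G(n,p)$, and off the diagonal
\[ \sqrt{1-p}\,(M_G)_{ij}=\sqrt{1-1/k}\,M_{ij}+\frac{p-b_{ij}/k}{\sqrt{np}}. \]
By Proposition~\ref{prop:norm}, the last term defines a matrix of norm at most $3/\sqrt k+o(1)$. For large $k$ we get $\mu\ge2-\eps/2$, and the report is correct w.h.p.

Suppose instead that $\sU$ is within $\theta$ of a uniformly random hypercube vector $x$. W.h.p.\ $\la\one,x\ra^2\le\log n$. If $\|M_G\|\le4$, then \eqref{eq:mc} gives $f(G)\ge\MC(G)\ge\mu-O(\theta)-o(1)$. For small $\theta$, the test does not report that $\sU$ is uniform.
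\end{proof}

\begin{thebibliography}{BBKMW21}

\bibitem[AGZ10]{AGZ} G.~W. Anderson, A.~Guionnet, and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem[AN06]{AN} N.~Alon and A.~Naor. Approximating the cut-norm via Grothendieck's inequality. \emph{SIAM Journal on Computing}, 35, 2006.

\bibitem[BBH19]{BBH} M.~Brennan, G.~Bresler, and W.~Huleihel. Universality of computational lower bounds for submatrix detection. In \emph{COLT}, 2019.

\bibitem[BBKMW21]{BBKMW} A.~S. Bandeira, J.~Banks, D.~Kunisky, C.~Moore, and A.~S. Wein. Spectral planting and the hardness of refuting cuts, colorability, and communities in random graphs. In \emph{COLT}, 2021. arXiv:2008.12237.

\bibitem[BH25]{BH} G.~Bresler and A.~Harbuzova. Computational equivalence of spiked covariance and spiked Wigner models via Gram--Schmidt perturbation. arXiv:2503.02802, 2025.

\bibitem[BKW19]{BKW} A.~S. Bandeira, D.~Kunisky, and A.~S. Wein. Computational hardness of certifying bounds on constrained PCA problems. arXiv:1902.07324, 2019.

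\bibitem[BLM15]{BLM} M.~Bayati, M.~Lelarge, and A.~Montanari. Universality in polytope phase transitions and message passing algorithms. \emph{Annals of Applied Probability}, 25, 2015.

\bibitem[BM11]{BM} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Transactions on Information Theory}, 57, 2011.

\bibitem[Bol14]{Bol} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Communications in Mathematical Physics}, 325, 2014.

\bibitem[Bor82]{Bor} C.~Borell. Positivity improving operators and hypercontractivity. \emph{Mathematische Zeitschrift}, 180, 1982.

\bibitem[BvH16]{BvH} A.~S. Bandeira and R.~van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Annals of Probability}, 44, 2016.

\bibitem[BvH24]{BrvH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geometric and Functional Analysis}, 34, 2024.

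\bibitem[CH06]{CH} P.~Carmona and Y.~Hu. Universality in Sherrington--Kirkpatrick's spin glass model. \emph{Annales de l'Institut Henri Poincar\'e (B)}, 42, 2006.

\bibitem[DMS17]{DMS} A.~Dembo, A.~Montanari, and S.~Sen. Extremal cuts of sparse random graphs. \emph{Annals of Probability}, 45, 2017.

\bibitem[EMZ20]{EMZ} R.~Eldan, D.~Mikulincer, and A.~Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Annals of Probability}, 48, 2020.

\bibitem[GJJPR20]{GJJPR} M.~Ghosh, F.~G. Jeronimo, C.~Jones, A.~Potechin, and G.~Rajendran. Sum-of-squares lower bounds for Sherrington--Kirkpatrick via planted affine planes. In \emph{FOCS}, 2020.

\bibitem[KB19]{KB} D.~Kunisky and A.~S. Bandeira. A tight degree 4 sum-of-squares lower bound for the Sherrington--Kirkpatrick Hamiltonian. arXiv:1907.11686, 2019.

\bibitem[KY24]{KY} D.~Kunisky and X.~Yu. Computational hardness of detecting graph lifts and certifying lift-monotone properties of random regular graphs. arXiv:2404.17012, 2024.

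\bibitem[MRX20]{MRX} S.~Mohanty, P.~Raghavendra, and J.~Xu. Lifting sum-of-squares lower bounds: degree-2 to degree-4. In \emph{STOC}, 2020.

\bibitem[MW21]{MW} C.~Mao and A.~S. Wein. Optimal spectral recovery of a planted vector in a subspace. arXiv:2105.15081, 2021.

\bibitem[Ver18]{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\appendix

\section{Proofs of Background Results}\label{app:facts}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
By the moment bounds, all entries are at most $d^{-1/4}$ in absolute value w.o.p., and truncating at this level changes their mean by $n^{-\omega(1)}$. Consider a symmetric matrix with independent centered entries bounded by $\sigma_*$, whose variances sum to at most $\sigma^2$ in each row. Its norm exceeds $3\sigma+t$ with probability at most $ne^{-ct^2/\sigma_*^2}$ \cite[Corollary~3.12 and Remark~3.13]{BvH}. This proves Part~1.

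For Part~2, take $\psi(z)=z^k$ and expand $(H^k)_{jj}$ over closed walks from $j$. Consider $m$ such walks whose union has $v$ vertices and $e\ge v-1$ edges. They contribute only if every edge is used at least twice. All tuples of a given shape together contribute
\[ O\big(n^{v-1-e}d^{\,e-mk/2}\big)=O\big(d^{\,v-1-mk/2}\big), \]
both to the $m$th moment and to the $m$th central moment. For $m=1$, only doubly traversed trees survive, and they give $\EE(H^k)_{jj}\to\int z^kd\msc$.

For the central moment, fix a spanning tree of the union. Call a step \emph{extra} if its edge lies outside the tree or is used at least three times. There are at most $3(mk-2(v-1))$ extra steps. A walk with no extra step stays in the tree and uses each of its edges twice. It then shares no edge with another walk, so the tuple contributes zero. Every contributing tuple thus has at least $m$ extra steps, and the central moment is $O(d^{-m/6})$. Markov's inequality with large even $m$ and a union bound over $j$ finish the proof.
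\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
For Gaussian $\zeta$, this follows from Gordon's comparison inequalities and Gaussian concentration. For general $\zeta$, we use the spectrum universality theorem of \cite{BrvH}. It concerns an $N\times N$ symmetric matrix $A$ that equals its mean plus a sum of independent centered symmetric matrices of norm at most $R$. With probability at least $1-Ne^{-t}$, the spectrum of $A$ is within Hausdorff distance
\[ C\big(s_*t^{1/2}+R^{1/3}s^{2/3}t^{2/3}+Rt\big) \]
of that of a Gaussian matrix with the same mean and covariance. Here $s^2=\|\EE(A-\EE A)^2\|$, and $s_*^2$ is the largest variance of $u^\top Av$ over unit $u,v$.

Truncate $\zeta$ at $\log n$ and recenter, which has a negligible effect. Apply the theorem with $t=2\log n$ to
\[ A=\begin{pmatrix}I&XY\\(XY)^\top&-I\end{pmatrix}. \]
We have $R=O(\log n/\sqrt n)$, $s=O(1)$, and $s_*=O(1/\sqrt n)$, so the distance is $o(1)$. The positive eigenvalues of $A$ are the numbers $\sqrt{1+\lambda}$, where $\lambda$ runs over the $m$ eigenvalues of $XY(XY)^\top$. So the extreme values of $\lambda$ agree with the Gaussian ones up to $o(1)$.
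\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pred}]
For predictable $c$, successive conditioning gives $\EE\exp(\la c,\xi\ra-\|c\|^2/2)=1$. Applying this to multiples of $c$ gives the tail bound. Applying it to $c=F^\top h$, with $h$ fixed, gives $\EE e^{\la h,F\xi\ra}=e^{\|h\|^2/2}$. So $F\xi$ is standard Gaussian. The map is a bijection, since the equation $F\xi=g$ is solved recursively by taking $\xi_j$ to be the inner product of $g$ with the $j$th column of $F$. Its inverse then preserves the measure too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
Approximate $Q_\nu$ in Gaussian $L^2$ by a smooth function $\phi$ with mean zero and bounded first and second derivatives. Let $\beta$ be a Brownian motion. By It\^o's formula,
\[ \phi(\beta_1)=\int_0^1Y_u\,d\beta_u,\qquad Y_u=\EE[\phi'(\beta_1)\mid\beta_u], \]
and $\EE(Y_u-Y_{u'})^2\le\|\phi''\|_\infty^2|u-u'|$. Freezing $Y$ on intervals of length $1/T$ changes the integral by at most $\|\phi''\|_\infty/\sqrt T$ in $L^2$. Let $g_t=\sqrt T(\beta_{t/T}-\beta_{(t-1)/T})$. Approximate each frozen coefficient by a step function of $g_1,\dots,g_{t-1}$, and rescale the sum to have variance one. All the errors can be made arbitrarily small. Finally, write the $t$th coefficient as $a_t\sigma_t$ with $\EE\sigma_t^2=1$, taking $\sigma_t=1$ if the coefficient vanishes.
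\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loewner}]
Write $x=x_1+x_2$, with $x_1$ in the given span and $x_2$ orthogonal to it. Then
\[ x^\top Nx\le\theta\|x_1\|^2+12\|x_1\|\|x_2\|+6\|x_2\|^2\le2\theta\|x\|^2+(6+36/\theta)\|x_2\|^2, \]
while $\lambda\|x_2\|^2\le x^\top Ax+o(1)\|x\|^2$.
\end{proof}

\section{Proof of the Restricted Isometry Estimate}\label{app:rip}

\begin{proof}[Proof of Lemma~\ref{lem:rip}]
Let $S=\mat(s\circ s-\one)$. Its entries above the diagonal are i.i.d.\ and centered. They are bounded by $C/p$ and have variance at most $C/p$. Proposition~\ref{prop:norm}, applied to $\sqrt{p/n}\,S$, gives $\|S\|\le C\sqrt{n/p}=o(n)$ w.o.p.

\emph{Step 1: a bounded representation.} Let $h=\sym(U_0V^\top)\in\sF_L$ and $A=U_0V^\top+VU_0^\top$. Let $\Pi$ be the projection onto the column span of $V$. Since $(I-\Pi)A(I-\Pi)=0$, we have $A=A'+A'^\top$ with $A'=(I-\Pi/2)A\Pi$. Because $A'=A'\Pi$, Lemma~\ref{lem:krylov} gives
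\[ \sum_iA_{ii}^2\le4\max_i\Pi_{ii}\,\|A'\|_F^2=o_\delta(1)\|A\|_F^2. \]
Hence $\|A\|_F^2\le3\|h\|^2$. Taking $U=A'V(V^\top V)^{-1}$, we obtain $h=\sym(UV^\top)$ with $\|U\|_F\le2\|h\|$.

By scaling, we may assume that the rows $u_i$ of $U$ satisfy $\sum_i\|u_i\|^2=n$. Put $w_{ij}=\la u_i,v_j\ra$, so that $h_{ij}=(w_{ij}+w_{ji})/\sqrt n$. It suffices to prove, uniformly in $U$, that
\begin{equation}\label{eq:goal}
\sum_{i\ne j}S_{ij}w_{ij}^2+\sum_{i\ne j}S_{ij}w_{ij}w_{ji}=o_\delta(1)\,n^2.
\end{equation}
For each $i$, Lemma~\ref{lem:krylov} with $\Lambda=0$ gives $\sum_{j\ne i}S_{ij}w_{ij}^2=o_\delta(1)\,n\|u_i\|^2$. This handles the first sum.

\emph{Step 2: truncating the cross term.} Fix $\Lambda\ge1$, and let $\bar w_{ij}$ be $w_{ij}$ clipped to $[-\Lambda^4,\Lambda^4]$. Put $t_{ij}=(|w_{ij}|-\Lambda\|u_i\|)_+$ and $J=\{i:\|u_i\|>\Lambda^3\}$. Then
\[ |w_{ij}-\bar w_{ij}|\le t_{ij}+\Lambda\|u_i\|1_{i\in J},\qquad|w_{ji}|\le t_{ji}+\Lambda\|u_j\|, \]
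and so
\begin{equation}\label{eq:three}
|w_{ij}-\bar w_{ij}|\,|w_{ji}|\le t_{ij}|w_{ji}|+\Lambda\|u_i\|t_{ji}+\Lambda^2\|u_i\|\|u_j\|1_{i\in J}.
\end{equation}
We sum this over $i\ne j$ with the weights $1+s_{ij}^2=2+S_{ij}\ge|S_{ij}|$. By Lemma~\ref{lem:krylov} and the bound on the row sums of $s\circ s$, the weighted sums of $w_{ij}^2$ and of $\|u_i\|^2$ are at most $3n^2$. The weighted sum of $t_{ij}^2$ is at most $2(\rho_\Lambda+o_\delta(1))^2n^2$. The Cauchy--Schwarz inequality then controls the first two terms of \eqref{eq:three}. Since $\sum_{i\in J}\|u_i\|\le n/\Lambda^3$ and $\sum_j\|u_j\|\le n$, the third term contributes at most $\Lambda^2(2n^2/\Lambda^3+n\|S\|)$. Altogether,
\begin{equation}\label{eq:clip}
\Big|\sum_{i\ne j}S_{ij}(w_{ij}w_{ji}-\bar w_{ij}\bar w_{ji})\Big|\le C\big(\Lambda\rho_\Lambda+\Lambda^{-1}+o_\delta(1)\big)n^2,
\end{equation}
where $C$ does not depend on $\Lambda$.

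\emph{Step 3: a uniform bound.} Let $\Xi$ be the supremum of $|\sum_{i<j}S_{ij}\bar w_{ij}\bar w_{ji}|$ over \emph{all} vectors $u_i,v_j\in\RR^q$ with $\sum_i\|u_i\|^2\le n$ and $\sum_j\|v_j\|^2\le2nq$. The actual $v_j$ satisfy this constraint w.o.p., and $\Xi$ depends only on $S$.

By symmetrization, we may multiply the terms by independent standard Gaussians, at the cost of a constant factor in $\EE\,\Xi$. Since the family contains zero, removing the absolute value costs another factor of two. The map $(w,w')\mapsto\bar w\bar w'$ is $\sqrt2\Lambda^4$-Lipschitz. Let $\Gamma$ be an $n\times n$ matrix of independent standard Gaussians. The Sudakov--Fernique inequality, applied conditionally on $S$, gives
\[ \EE\,\Xi\le C\Lambda^4\,\EE\sup\sum_{i\ne j}\Gamma_{ij}S_{ij}w_{ij}\le C\Lambda^4\,n\sqrt{2q}\;\EE\|\Gamma\circ S\|. \]
The last step uses that the matrix $(w_{ij})$ has nuclear norm at most $\sqrt n\cdot\sqrt{2nq}$. By \cite[Theorem~3.1]{BvH},
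\[ \EE\big[\|\Gamma\circ S\|\bigm|S\big]\le C\max_i\Big(\sum_jS_{ij}^2\Big)^{1/2}+C\max_{i,j}|S_{ij}|\sqrt{\log n}. \]
By Bernstein's inequality and $np\ge n^\alpha$, the right side has expectation $O(\sqrt{n/p})$. Thus
\[ \EE\,\Xi\le C\Lambda^4n^2\sqrt{q/np}\le C\Lambda^4\sqrt\delta\,n^2. \]
Changing one $S_{ij}$ changes $\Xi$ by at most $C\Lambda^8/p$. The bounded differences inequality gives $\Pr\{\Xi>\EE\,\Xi+\theta n^2\}\le\exp(-c_\Lambda\theta^2n^2p^2)$. So $\Xi=o_\delta(1)n^2$ for each fixed $\Lambda$.

Since $\Lambda\rho_\Lambda\to0$ as $\Lambda\to\infty$, we may take $\Lambda$ large in \eqref{eq:clip} and then $\delta$ small. This proves \eqref{eq:goal}.
\end{proof}

\end{document}
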